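# The second-order term of the multicolour bipartite Ramsey number of paths and cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bucić, Letzter and Sudakov showed that the 3-colour bipartite Ramsey number of $C_{2n}$ is $(3+o(1))n$ and asked what happens with more colours. For $k$ colours, the best known bounds on the coefficient of $n$ were $2k-4$ and $2k-\frac72+\frac1{k-2}$. We show that the coefficient is $2k-\frac72+O(1/k)$. The main step is a construction giving the lower bound $2k-\frac72$, which those authors predicted, for every $k\ge12$. We also improve the upper bound for every $k\ge5$. For the related problem of balanced monochromatic components, we show that $2k-\frac72$ is the exact constant for every $k\geq 12$.

## 1. Introduction

Let $r_k(H)$ be the least $L$ such that every $k$-edge-colouring of $K_{L,L}$ contains a monochromatic copy of $H$. Throughout, $o(1)$ refers to $n\to\infty$ with $k$ fixed.

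### Previous results

- **Three colours.** Bucić, Letzter and Sudakov [2] proved $r_3(C_{2n})=(3+o(1))n$, and named the case of more colours as the most natural next question. Ai and Yin [1] recently showed that $r_3(C_{2n})=3n$ for large $n$.
- **Four colours.** The results of [3, 4] give $r_4(C_{2n})=(5+o(1))n$.
- **Lower bounds for $k\ge5$.** DeBiasio, Gyárfás, Krueger, Ruszinkó and Sárközy [4] proved $r_k(C_{2n})\ge(2k-4-o(1))n$ by blowing up star-forest decompositions (see also [5]). For $k=5$, the coefficient was raised to $6.5$ in [3].
- **Upper bounds for $k\ge5$.** The coefficient is at most $2k-3$, and at most $2k-\frac72+\frac1{k-2}$ when $k\ge 6$ [3].

The asymptotic bounds also hold for the path $P_{2n}$. Bucić, Letzter and Sudakov [3] suggested that the lower bound $2k-\frac72$ holds for all $k\ge5$. They reported that they could not obtain it for any $k\ge6$, either by hand or by computer.

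### New results

Put
$$\beta_k=k-2+\sqrt{k^2-3k+4}\ <\ 2k-\frac72+\frac7{8k-12}.$$

**Theorem 1.** For every $k\ge12$,
$$\Big(2k-\frac72\Big)(n-2)\ <\ r_k(P_{2n})\ \le\ r_k(C_{2n})\ \le\ (\beta_k+o(1))\,n .$$
The upper bound holds for every $k\ge5$.

The gap between the lower and upper coefficients, previously more than $1/2$, now tends to $0$ as $k$ grows. For five colours the upper coefficient becomes $3+\sqrt{14}<6.742$.

DeBiasio et al. [4] studied how large a monochromatic component must be on both sides simultaneously. We solve this problem for $k\ge12$.

**Theorem 2.** Let $k\ge12$ and $m\ge1$.

(a) If $m$ is even and $L=(2k-\frac72)m$, then $K_{L,L}$ has a $k$-colouring in which every monochromatic component has at most $m$ vertices on one of the two sides.

(b) If $L>(2k-\frac72)m$, then every $k$-colouring of $K_{L,L}$ has a monochromatic component with more than $m$ vertices on each side.

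Part (a) with $m=2\lfloor (n-1)/2\rfloor$ gives the lower bound in Theorem 1. The same bound holds for every connected bipartite graph with at least $n$ vertices in each class.

A *connected matching* is a matching contained in one component. The upper bound in Theorem 1 comes from the following result.

**Theorem 3.** If $k\ge5$, $m\geq 1$ and $L>\beta_km$, then every $k$-colouring of $K_{L,L}$ has a monochromatic connected matching with $m+1$ edges.

To pass to cycles we use Łuczak's method [7] in the form given in [3, Section 3] (see also [2, 6]):

> Fix $k$ and $\beta>0$. Suppose that for all $m\geq 1$ and $L>\beta m$, every $k$-colouring of $K_{L,L}$ has a monochromatic connected matching with $m+1$ edges. Then $r_k(C_{2n})\le(\beta+o(1))n$.

Thus Theorem 1 follows from Theorems 2(a) and 3, which are proved in Sections 2 and 3. Theorem 2(b) is proved in Section 4.

We do not remove the remaining $O(1/k)$ gap for paths and cycles, and we do not improve the lower bound for $6\le k\le 11$.

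## 2. The construction

As in [4], we blow up a small colouring. Here three vertices on each side are blown up to only half the usual size.

### 2.1 Schemes

A **$k$-scheme** has $k$ colours and two sides $X,Y$. Each side has $2k-5$ *full* vertices and three *half* vertices. Each vertex has a *label*, which is a set of one or two colours. On each side, the labels of the half vertices are the three 2-subsets of some set of three colours.

For a colour $c$, a **$c$-group** is either

- a single full vertex whose label contains $c$, or
- a pair of half vertices on the same side whose labels both contain $c$.

For each colour $c$ outside its label, a vertex *selects* at most one $c$-group on the opposite side. We require:

> For all $x\in X$ and $y\in Y$, one of $x,y$ selects a group containing the other.

A colour $c$ is **spare** at $v$ if it is outside the label of $v$ and $v$ selects no $c$-group.

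**Lemma 4.** If a $k$-scheme exists, then Theorem 2(a) holds for $k$.

*Proof.* Give the pair $xy$ a colour $c$ such that one of $x,y$ selects a $c$-group containing the other. A vertex with $c$ in its label lies in exactly one $c$-group and selects none. Any other vertex has edges of colour $c$ only to the single $c$-group it selects. So one side of each nontrivial component of colour $c$ lies inside a single $c$-group.

Replace each full vertex by $m$ copies and each half vertex by $m/2$ copies. Every group then has $m$ vertices, and each side has $(2k-5)m+3m/2$ vertices. ∎

### 2.2 A scheme with twelve colours

The colours are $0,1,2,3,4,A,B,C,D,E,F,G$. In the table, rows are the vertices of $X$ and columns are those of $Y$. Each vertex is named by its label, and half vertices are starred.

```
     |  1 10  2 2D 3E 3B 4D 4A  A AF  B BD  C CF  G GE 0F FE ED | 01* 02* 12*
-----+----------------------------------------------------------+------------
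  3  |  3  3  2  3  E  B  3  4  A  3  3  D  C  F  G  3  0  3  3 |  1   3   1
 3A  |  1  A  2  A  A  A  A  4  3  F  B  D  3  C  G  E  3  A  A |  0   0   3
  4  |  1  0  4  4  4  3  D  A  4  F  B  4  C  4  G  4  4  4  E |  4   2   2
 4G  |  4  0  2  D  3  G  G  G  A  F  4  B  G  C  4  E  G  G  G |  1   G   1
 1B  |  B  0  2  1  3  1  4  1  A  1  1  D  C  1  G  1  F  1  E |  B   1   B
 1E  |  E  0  1  D  1  3  1  4  1  A  B  1  1  C  1  G  1  F  1 |  E   2   2
 2A  |  1  2  A  D  3  2  4  2  2  F  B  2  C  2  G  2  0  2  E |  2   A   A
 2F  |  2  1  F  D  2  3  2  4  A  2  2  B  2  C  2  G  2  E  2 |  0   0   F
  D  |  1  D  D  2  D  3  4  D  A  D  D  B  C  D  G  D  F  D  E |  0   0   D
 D0  |  D  1  0  2  3  D  0  4  D  A  B  0  D  C  D  G  D  F  E |  D   D   0
  E  |  1  E  2  E  3  E  E  4  A  E  B  E  C  E  E  G  E  F  D |  0   0   E
 EC  |  C  0  E  2  C  3  4  E  E  A  E  B  E  F  G  C  C  C  D |  1   E   1
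  F  |  F  F  2  D  F  3  F  4  F  A  B  F  F  C  G  F  0  E  F |  1   F   1
 FB  |  1  B  B  F  3  F  4  F  A  B  F  D  C  B  F  G  0  E  B |  F   2   2
 0C  |  1  C  2  C  0  3  C  4  A  0  C  B  0  0  C  G  F  E  D |  C   C   C
 CA  |  1  0  C  D  3  C  4  C  C  C  B  C  A  F  A  G  A  E  C |  A   2   2
 AB  |  A  0  2  D  B  3  B  4  B  F  A  A  C  A  G  A  B  B  E |  1   B   1
 BG  |  G  1  2  B  G  3  4  B  G  A  G  G  B  C  B  B  F  E  D |  0   0   G
 G0  |  1  G  G  G  3  0  4  0  A  G  B  D  C  G  0  0  F  E  0 |  G   2   2
-----+----------------------------------------------------------+------------
 03* |  0  1  3  0  E  B  4  3  0  A  0  3  C  3  3  G  F  0  D |  3   2   2
 04* |  0  4  2  0  3  4  D  A  0  4  0  B  4  C  G  E  F  0  4 |  1   4   1
 34* |  1  4  3  2  E  4  D  3  A  4  B  3  4  3  3  G  0  F  4 |  3   4   4
```

Reading along each row and each column verifies three facts.

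1. Every entry lies in exactly one of its row label and its column label.
2. In any row or column, a colour outside the label of that line occurs at most once, or else exactly twice, both times at half vertices.
3. The colour $C$ does not occur in row $34^*$.

For each colour $c$ that occurs in the line of $v$ and is outside its label, let $v$ select the $c$-group in which it occurs. By facts 1 and 2, this defines a 12-scheme. By fact 3, $C$ is spare at $34^*$.

### 2.3 Adding a colour

Let $z$ be a half vertex. A **system** on the side of $z$ is a family of groups, each with a specified colour. It contains every full vertex of that side exactly once, with a colour from its label. It also contains one of the following:

- the pair of half vertices other than $z$, in which case the system **omits** $z$;
- the two pairs of half vertices containing $z$, in which case the system **doubles** $z$.

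We only use systems in which each colour occurs at most twice. The **deficit** is the multiset in which each colour has multiplicity two minus its number of occurrences.

**Lemma 5.** In a $k$-scheme, let $z,z'$ be half vertices on opposite sides. Let $\alpha,\beta,\gamma$ be distinct colours outside the label of $z'$. Suppose that

- $\gamma$ is spare at $z$;
- some system omitting $z$ has deficit $\alpha\beta\beta\gamma$;
- some system doubling $z'$ has deficit $\alpha\beta\gamma$.

Take a new colour $\nu$. Add full vertices labelled $\nu$ and $\nu\beta$ to the side of $z$, and full vertices labelled $\nu\gamma$ and $\nu\alpha$ to the other side. Then the selections extend to a $(k+1)$-scheme in which $\nu$ is spare at $z'$.

*Proof.* Call the four new vertices $s,t,p,q$, in the order listed.

Split the first system into two families $\mathcal P,\mathcal Q$, neither repeating a colour, with the $\alpha$-group in $\mathcal P$ and the $\gamma$-group in $\mathcal Q$. Split the second into $\mathcal S,\mathcal T$, neither repeating a colour, with the $\beta$-group in $\mathcal S$ and the $\alpha$- and $\gamma$-groups in $\mathcal T$. The two groups containing $z'$ have distinct colours outside $\{\alpha,\beta,\gamma\}$, so we may put one in $\mathcal S$ and the other in $\mathcal T$.

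The new vertices select as follows.

- $p$ selects the groups of $\mathcal P$, and selects $t$ in colour $\beta$.
- $q$ selects the groups of $\mathcal Q$, and selects $t$ in colour $\beta$.
- $s$ selects the groups of $\mathcal S$, selects $p$ in colour $\gamma$, and selects $q$ in colour $\alpha$.
- $t$ selects the groups of $\mathcal T$.

None of them repeats a colour or uses a colour from its own label. These selections cover all four edges between new vertices.

Each old vertex on the side of $z$, other than $z$, is selected by exactly one of $p,q$. It selects the other in colour $\nu$. The vertex $z$ selects $p$ in its spare colour $\gamma$, and $q$ in colour $\nu$.

Each old vertex on the side of $z'$, other than $z'$, is selected by exactly one of $s,t$. It selects the other in colour $\nu$. Finally, $z'$ is selected by both $s$ and $t$, so it can leave $\nu$ spare. ∎

### 2.4 Proof of Theorem 2(a)

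To specify a system, give each full vertex the first colour in its name, unless it is *switched*, in which case give it the second. In the 12-scheme with no switches, the full vertices alone leave deficit $0ABCG$ on $X$ and $0DDEF$ on $Y$. Adding the half vertices and switching gives five systems.

| System | Side | Type | Switched vertices | Deficit |
|---|---|---|---|---|
| I | $X$ | omits $34^*$ | $AB$ | $AACG$ |
| II | $Y$ | doubles $02^*$ | $2D, AF, CF, GE, FE, ED$ | $ACG$ |
| III | $Y$ | doubles $02^*$ | $2D, AF, GE$ | $ADG$ |
| IV | $Y$ | omits $02^*$ | $10, CF, GE$ | $CDDG$ |
| V | $X$ | doubles $34^*$ | $3A, 4G, D0, AB$ | $ACD$ |

We apply Lemma 5 repeatedly, with
$$(z,z',\alpha,\beta)=\begin{cases}(34^*,02^*,G,A)&\text{at odd steps},\\ (02^*,34^*,C,D)&\text{at even steps}.\end{cases}$$
At step 1, take $\gamma=C$ and use systems I and II.

At each later step, take $\gamma$ to be the colour $\nu$ added at the previous step. It is spare at the current $z$. Extend systems I–V by giving every added vertex its first colour. Each added colour then occurs twice on each side, so the deficits are unchanged. Now make one more switch on each side.

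- **Even steps.** The previous step added $\nu G$ to $Y$ and $\nu A$ to $X$. Switching these in IV and V gives deficits $CDD\nu$ and $CD\nu$.
- **Odd steps after the first.** The previous step added $\nu C$ to $X$ and $\nu D$ to $Y$. Switching these in I and III gives deficits $GAA\nu$ and $GA\nu$.

These are the deficits that Lemma 5 requires. Hence $k$-schemes exist for all $k\ge12$, and Lemma 4 completes the proof. ∎

## 3. The upper bound for connected matchings

Counting vertices that lie in only one vertex cover is an idea from [3, 4, 5]. The new ingredient is Lemma 6, which measures the loss incurred when such vertices occur in two components of the same colour.

### 3.1 Setting

Let $k\ge5$, and fix a $k$-colouring of $K_{L,L}$ with sides $X,Y$. Give all vertices the same weight, so that each side has weight
$$N=2k-4+\varepsilon,\qquad \tfrac12\le\varepsilon<1,$$
and put $\kappa=N-k$. We write $\int_U$ for a weighted sum over $U$, and $d_c(v)$ for the weight of the neighbourhood of $v$ in colour $c$. Also $t_+=\max(t,0)$.

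Index the monochromatic components by $i$, including single vertices. Suppose each component has a chosen vertex cover $\tau_i$ whose weight is at most $1$, and at most the weight of either side of the component. Let $x_i,y_i$ be the weights of $\tau_i\cap X$ and $\tau_i\cap Y$. Let $z_i,w_i$ be the weights of the remaining vertices of the component in $X$ and $Y$. Thus
$$x_i+y_i\le1,\qquad z_i\ge y_i,\qquad w_i\ge x_i .$$

Let $S(v)$ be the set of colours in which $v$ belongs to the cover of its component. If $c\notin S(v)$, then $d_c(v)\le1$. Since $N>k$, every $S(v)$ is nonempty.

Call $v$ **$c$-special** if $S(v)=\{c\}$. Such a vertex has $d_c(v)\ge\kappa+1$. Let $a_c$ be the total weight of the $c$-special vertices, and put $b_c=(a_c-1)_+$.

Call $c$ **split** if its special vertices lie in more than one component of colour $c$. If $c$ is not split, then $a_c\le 1$. An edge between two $c$-special vertices must have colour $c$, so the special vertices of a split colour all lie on one side. Since $3(\kappa+1)>N$, they lie in exactly two components. In particular $b_c\le 1$.

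### 3.2 The loss

For a component $i$ of colour $c$, put $\ell_i=z_i-\int_{\tau_i\cap Y}d_c$. Then
$$\ell_i\ge z_i-y_i(x_i+z_i)\ge x_i(z_i-y_i)\ge0. \tag{1}$$
For $y\in Y$, put
$$h(y)=\sum_{c\in S(y)}d_c(y)-\kappa-\min(|S(y)|,2).$$
Since $\sum_c d_c(y)=\kappa+k$, we have
$$h(y)\ge\sum_{c\notin S(y)}\big(1-d_c(y)\big)\ge0. \tag{2}$$
Define the loss $\Lambda=\sum_i\ell_i+\int_Yh$. The degree terms cancel, and $\sum_i z_i=\int_X(k-|S|)$. Hence
$$\Lambda=\int_X(k-|S|)-\kappa N-\int_Y\min(|S|,2)\ \le\ \sum_ca_c-\varepsilon N\ \le\ k-\varepsilon N+\sum_cb_c. \tag{3}$$

Let $\mathcal C$ be a set of split colours whose special vertices lie in $X$. For each $c\in\mathcal C$, choose a number
$$\theta_c\ge\max\Big(\kappa+2-a_c,\ \frac{\kappa+2}2\Big).$$
For fixed $c\in\mathcal C$, number its two components containing special vertices as $1$ and $2$. Let $Y_c$ be the part of $Y$ outside these two components, and define
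$$Z_c=(z_1-y_1)+(z_2-y_2),\qquad R_c=\sum_{\substack{i\text{ of colour }c\\ i\ne1,2}}\ell_i,\qquad g_c=\int_{Y_c}(d_c-\theta_c)_+ .$$
All three quantities are nonnegative.

**Lemma 6.** We have $\int_Yh\ge\sum_{c\in\mathcal C}g_c$. Moreover, for each $c\in\mathcal C$,
$$Z_c+R_c+g_c\ge\kappa\varepsilon+(\kappa+1-\theta_c)(2-\varepsilon).$$

*Proof.* Fix $y\in Y$, and let $J=\{c\in\mathcal C: y\in Y_c,\ d_c(y)>\theta_c\}$. Since $\theta_c>1$, we have $J\subseteq S(y)$. For the first assertion it suffices to show that
$$h(y)\ge\sum_{c\in J}(d_c(y)-\theta_c).$$
If $J$ is empty, this follows from (2). If $|J|\ge2$, it follows from $\sum_{c\in J}\theta_c\ge\kappa+2$.

Suppose $J=\{c\}$. The edges from $y$ to the $c$-special vertices do not have colour $c$, so they must be covered by $y$. Their colours therefore lie in $S(y)\setminus\{c\}$. This gives $h(y)\ge d_c(y)+a_c-\kappa-2\ge d_c(y)-\theta_c$.

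For the second assertion, let $i\neq1,2$ be a component of colour $c$. Using $x_i\le w_i\le\theta_cw_i$, we get
$$\ell_i+\int_{\tau_i\cap Y}(d_c-\theta_c)_+\ \ge\ z_i-\theta_cy_i\ \ge\ (x_i+z_i)-\theta_c(y_i+w_i).$$
Also $Z_c\ge(x_1+z_1)+(x_2+z_2)-2$, and $Y_c$ has weight at most $N-2(\kappa+1)=2-\varepsilon$. Summing gives
$$Z_c+R_c+g_c\ge N-2-\theta_c(2-\varepsilon).$$
Finally, $N-2=\kappa\varepsilon+(\kappa+1)(2-\varepsilon)$. ∎

### 3.3 Proof of Theorem 3

Suppose there is a counterexample. Write $\beta_k=2k-4+\varepsilon_k$. Then $\varepsilon_k$ is the positive root of $\varepsilon(2k-4+\varepsilon)=k$, and substitution shows that $0.5<\varepsilon_k<0.742$ for $k\ge5$.

Choose $\varepsilon\in(\varepsilon_k,0.742)$ such that $N=2k-4+\varepsilon\le L/m$. Give each vertex weight $N/L$ and choose minimum covers. By Kőnig's theorem they have weight at most $1$, so Section 3.1 applies. Since $\varepsilon N>k$,
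$$\kappa\varepsilon>k(1-\varepsilon)>1.29,\qquad \kappa>1.7,\qquad \tfrac56(2-\varepsilon)>1.048 .$$

Let $\mathcal C$ consist of the colours with $b_c>0$ whose special vertices lie in $X$. By symmetry between the sides, we may assume that these colours contribute at least half of $\sum_cb_c$. Then (3) gives
$$\Lambda<2\sum_{c\in\mathcal C}b_c. \tag{4}$$
Take $\theta_c=\kappa+1-\frac56b_c$, which is permitted because $b_c\leq 1$ and $\kappa>5/3$. Lemma 6 gives
$$Z_c+R_c+g_c\ge1.29+1.048\,b_c .$$

For $c\in\mathcal C$, put $v_c=x_1+x_2-1$. Then $b_c\le v_c\le\min(x_1,x_2)\le1$, so (1) gives $\ell_1+\ell_2\ge v_cZ_c$.

For $i=1,2$, the vertices of component $i$ in $Y\setminus\tau_i$ have total weight $w_i\ge\kappa$, and each satisfies $d_c\le x_i$. By (2),
$$\int_Yh\ge\sum_{c\in\mathcal C}\kappa(1-v_c).$$
Add $1/7$ of this inequality to $6/7$ of the first inequality in Lemma 6. This yields
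$$\Lambda\ge\sum_{c\in\mathcal C}\Big(v_cZ_c+R_c+\tfrac67g_c+\tfrac\kappa7(1-v_c)\Big)
\ge\sum_{c\in\mathcal C}\Big(\min\big(v_c,\tfrac67\big)(1.29+1.048b_c)+0.24(1-v_c)\Big).$$

If $v_c\ge6/7$, the summand is at least $\frac67\cdot2.338\,b_c>2b_c$. Otherwise, since $v_c\ge b_c$, it is at least
$$b_c(1.29+b_c)+0.24(1-b_c)=2b_c+(b_c^2-0.95b_c+0.24)>2b_c ,$$
because the last quadratic has negative discriminant. Thus $\Lambda\ge2\sum_{c\in\mathcal C}b_c$, contradicting (4). ∎

## 4. The exact constant for balanced components

To remove the $O(1/k)$ error we reweight the vertices by linear programming. The tool is an extension of the classical half-integrality of the fractional matching polytope of a graph.

**Lemma 7.** Let $\mathcal H$ be a finite family of subsets of a finite set $V$, with repetitions allowed. Suppose each $v\in V$ lies in $\sigma(v)\ge1$ members. Let $p$ be an extreme point of
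$$\{p\in\mathbb R_{\ge0}^V:\ p(\tau)\le1\text{ for all }\tau\in\mathcal H\},$$
and put $e(p)=\sum_v(\sigma(v)-2)_+\,p_v$. If $e(p)<1$, then $2\Delta p$ is integral for some positive integer $\Delta\le 4/(1-e(p))$.

*Proof.* Delete the elements of weight zero and the constraints that are not tight. This does not increase $e=e(p)$, so it suffices to treat the reduced system. Now $p$ is the unique solution of the equations $p(\tau)=1$, $\tau\in\mathcal H$.

**Step 1: eliminating the elements with $\sigma\le2$.** Let $H=\{v:\sigma(v)\ge3\}$ and $x=p|_H$. Form a multigraph $\Gamma$ on the node set $\mathcal H$, in which elements with $\sigma=2$ are edges and elements with $\sigma=1$ are half-edges.

Consider each component $T$ of $\Gamma$ that is bipartite and has no half-edge, including isolated nodes. Add the equations of its larger class and subtract those of its other class. All variables outside $H$ cancel. We obtain an integer system
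$$Qx=b,\qquad b\ge0,$$
with one row for each such $T$. Column $v$ has $\ell_1$-norm at most $\sigma(v)$. We need two facts.

(i) *$Q$ is injective.* The column space of the incidence matrix of $\Gamma$ consists exactly of the vectors whose signed sum over every such $T$ is zero. So a vector in $\ker Q$ extends to a solution of the homogeneous original equations, and must vanish.

(ii) *If $\Delta$ is an integer and $\Delta x$ is integral, then $2\Delta p$ is integral.* The incidence matrix of $\Gamma$ has independent columns. Each component is therefore a tree, a tree with one half-edge, or a unicyclic graph whose cycle is odd. The remaining coordinates of $\Delta p$ solve equations with this matrix and integer right-hand sides. Removing leaves and then solving around odd cycles shows that they are half-integral.

If $b=0$, then $x=0$ by (i), and $\Delta=1$ works. So assume $b\neq 0$. For $u\in\mathbb R^H$, put $\rho(u)=\sum_{v\in H}(\sigma(v)-2)u_v$. Then $\rho(x)=e$ and
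$$\|b\|_1\le\sum_{v\in H}\sigma(v)x_v\le3e<3 .$$

**Step 2: splitting $x$ into pieces.** Choose a positive integer $t$ with $tx$ integral, and take $tx_v$ copies of each $v\in H$. For each row $T$, give each copy of $v$ exactly $|Q_{T,v}|$ tokens, with the sign of $Q_{T,v}$. In each row with $b_T=0$, pair the positive tokens with the negative ones.

The pairs define a multigraph on the copies. For each of its components, record the number of copies of each element. Call the resulting nonzero vector $u\in\mathbb Z_{\ge0}^H$ a *piece*.

The pieces sum to $tx$, and $(Qu)_T=0$ whenever $b_T=0$. A component with $j$ copies contains at least $j-1$ pairs. Counting its unpaired tokens gives
$$\|Qu\|_1\le\sum_v\sigma(v)u_v-2(j-1)=\rho(u)+2. \tag{5}$$

**Step 3: bounding the denominator.** Suppose first that $b$ has a single nonzero entry $b_T$. Take any piece $u$ and put $\Delta=(Qu)_T$. By (i), $\Delta x=b_Tu$, so $\Delta\geq 1$. By (5), $\Delta\le\rho(u)+2\le\Delta e+2$, and (ii) finishes this case.

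Otherwise $b$ has exactly two nonzero entries, both equal to $1$. If every piece had $\rho(u)\ge2$, then (5) would give
$$2t\le\sum_u(\rho(u)+2)\le2te,$$
which is impossible. So some piece $u$ has $\rho(u)=1$.

Let $(a,a')$ be the two relevant entries of $Qu$, so $|a|+|a'|\le3$. If $a=a'$, then $u=ax$ by (i). This forces $a=1$ and $e=1$, a contradiction. We may therefore assume that $\delta=a-a'\in\{1,2,3\}$.

The two entries of $Q(tx)$ are equal. Hence another piece $\tilde u$ has entries $(\tilde a,\tilde a')$ with $\tilde\delta=\tilde a'-\tilde a\ge1$. The two entries of $Q(\tilde\delta u+\delta\tilde u)$ then have a common integer value $\Delta$. By (i),
$$\Delta x=\tilde\delta u+\delta\tilde u .$$
So $\Delta\ge1$ and $\Delta e=\tilde\delta+\delta\tilde\rho$, where $\tilde\rho=\rho(\tilde u)$. By (5), which also gives $\tilde\delta\le\tilde\rho+2$,
$$2\Delta\le3\tilde\delta+\delta(\tilde\rho+2)\le2\tilde\delta+(\delta+1)\tilde\rho+2(\delta+1)\le2\Delta e+8 .$$
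Thus $\Delta\le4/(1-e)$, and (ii) completes the proof. ∎

### Proof of Theorem 2(b)

Suppose $k\ge12$, $L>(2k-\frac72)m$, and every monochromatic component has a side with at most $m$ vertices. Choose a smaller side of each component as its cover. The sets $S(v)$, and the notions of special vertex and split colour, depend only on these covers.

**No colour is split.** Use the setting of Section 3.1 with $\varepsilon=\frac12$, so $\kappa\ge8.5$. Suppose some colour is split, and let $\mathcal C$ be the set of split colours whose special vertices lie in $X$. By symmetry we may assume that $\mathcal C$ is nonempty and contributes at least half of $\sum_cb_c$. By (3),
$$\Lambda\le\tfrac74+2\sum_{c\in\mathcal C}b_c.$$
For $c\in\mathcal C$, the covers of components $1$ and $2$ are their entire $X$-sides, so $Z_c=0$. The choice $\theta_c=\kappa+2-a_c$ is permitted because $a_c\le2\le\kappa$. Lemma 6 gives
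$$\Lambda\ge\sum_{c\in\mathcal C}(R_c+g_c)\ge\sum_{c\in\mathcal C}\Big(\frac\kappa2+\frac32(a_c-1)\Big)\ge\sum_{c\in\mathcal C}\Big(\frac{11}4+2b_c\Big),$$
a contradiction.

**Reweighting.** Each cover lies in a single side, and each vertex lies in some cover. Let $p$ be an extreme point of maximum total weight in the polytope of Lemma 7 formed by the covers in $X$. Define $q$ on $Y$ in the same way. Here $\sigma(v)=|S(v)|$.

The constant weighting $1/m$ is feasible. So the total weights of $p$ and $q$ are
$$N_X=2k-\tfrac72+\eta,\qquad N_Y=2k-\tfrac72+\eta',\qquad\text{with }\eta,\eta'>0 .$$

Count each edge, weighted by the product of the weights of its ends, from its unique end outside the cover of its component. A vertex $v$ has weighted degree at most $1$ in each colour outside $S(v)$. The special vertices have total weight at most $k$, since no colour is split. Therefore
$$N_XN_Y\le\sum_{x\in X}p_x(k-|S(x)|)+\sum_{y\in Y}q_y(k-|S(y)|)\le(k-2)(N_X+N_Y)+k-e(p)-e(q).$$
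Rearranging gives
$$e(p)+e(q)\le\tfrac74-\big(k-\tfrac32\big)(\eta+\eta')-\eta\eta'. \tag{6}$$

If $e(p)<1$, then Lemma 7 shows that $2\Delta\eta$ is a positive integer, so $\eta\ge(1-e(p))/8$. Hence $e(p)\ge1-8\eta$ in every case. Likewise $e(q)\ge1-8\eta'$. So
$$e(p)+e(q)\ge2-8(\eta+\eta'),$$
which contradicts (6) because $k-\frac32>8$. ∎
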